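\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem*{hypA}{Hypothesis A}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sol}{Sol}
\newcommand{\Alt}{\mathrm{A}}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\Dih}{\mathrm{D}}
\newcommand{\OO}{\mathbf{O}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Fit}{\mathbf{F}}
\newcommand{\Lay}{\mathbf{E}}
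\newcommand{\bbF}{\mathbb{F}}

\begin{document}

\title{Finite groups with few real class sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group with at most $k$ real class sizes, where $k\ge 2$. We prove that the generalized Fitting height of $\OO^{2'}(G)$ is at most a constant multiple of $\log k$. This is best possible up to the constant. We also bound the number of non-abelian composition factors of $G$, and their ranks, in terms of $k$.
\end{abstract}

\subjclass[2020]{Primary 20E45; Secondary 20D25, 20D60}
\keywords{Real conjugacy classes; class sizes; generalized Fitting height; composition factors; orbit sizes}
\maketitle

\section{Introduction}

All groups in this paper are finite. A conjugacy class of a group $G$ is \emph{real} if it is closed under taking inverses. Its members are then called \emph{real elements}, and its cardinality is a \emph{real class size} of $G$.

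Chillag and Mann \cite{CM} showed that a group with a single real class size is the direct product of a $2$-group and a group of odd order. Tong-Viet \cite{TV}, settling a conjecture of Navarro, Sanus and Tiep, showed that a group with two real class sizes is solvable and has $2$-length one. These results are real counterparts of It\^o's theorems \cite{Ito1,Ito2} on groups with two or three class sizes.

Our aim is to treat an arbitrary number of real class sizes. Every real element of $G$ lies in $\OO^{2'}(G)$, and groups of odd order have only one real class size, so it is the structure of $\OO^{2'}(G)$ that one can hope to control. We write $h^*(X)$ for the \emph{generalized Fitting height} of a group $X$, that is, the length of the series obtained by repeatedly factoring out the generalized Fitting subgroup. For solvable groups this is the Fitting height. Logarithms are to the base $2$.

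\begin{thmA}
There is an absolute constant $c$ such that every group $G$ with at most $k$ real class sizes, where $k\ge2$, satisfies
\[h^*(\OO^{2'}(G))\le c\log k.\]
\end{thmA}

In particular, if $G$ is solvable, then its $2$-length is at most $c\log k$. The logarithm cannot be improved, even for solvable groups. Indeed, the iterated wreath product of $h$ copies of $\Sym_3$ is generated by involutions and has Fitting height at least $h$. Its order $6^{(3^h-1)/2}$ has at most $9^h$ divisors, so it has at most $9^h$ class sizes.

Solvability fails as soon as $k\ge3$. As observed in \cite{TV}, the group $\SL_2(q)$ has three real class sizes when $7\le q\equiv 3\pmod 4$, so not even the orders of the non-abelian composition factors are bounded. Our second theorem shows that their number and their ranks are.

\begin{thmB}
There is an absolute constant $c$ with the following property. If $G$ has at most $k$ real class sizes, where $k\ge2$, then $G$ has at most $k^{ck}$ non-abelian composition factors, counted with multiplicity. Those which are alternating have degree at most $k^c$, and those of Lie type have rank at most $k^c$.
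\end{thmB}

The number of real class sizes is at most the number of real classes, which is also the number of real-valued irreducible characters. Iwasaki \cite{Iwa} proposed the study of how the latter number influences the structure of $G$. The groups for which it is at most three were investigated in \cite{Iwa,MN}. Hung, Schaeffer Fry, Tong-Viet and Vinroot \cite{HSTV} proved that it bounds the index of the solvable radical $\Sol(G)$. Theorem A adds a bound which takes the solvable radical into account, and it does so under a much weaker hypothesis. For the degrees of real-valued characters, see \cite{NST}.

If all class sizes are counted, then the same method applies to the whole group.

\begin{thmC}
There is an absolute constant $c$ such that every group $G$ with at most $k$ class sizes, where $k\ge2$, satisfies $h^*(G)\le c\log k$.
\end{thmC}

For solvable groups, Theorem C follows from a theorem of Keller \cite{Keller2}, who bounded the derived length of $G/\Fit(G)$ by $24\log k+364$ (see also the survey \cite{CC}). To our knowledge, Theorem C for non-solvable groups and Theorem A, even for solvable groups, are new. We have not computed the constants, so the exact conclusions of \cite{TV} for $k=2$ are not recovered. We do not expect the bound $k^{ck}$ to be sharp.

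We now describe the proofs. The hypothesis is not inherited in any evident way by subgroups or quotients, so we work inside $\Fit^*(G)$ and avoid induction on $|G|$. Let $V$ be a chief factor of $G$ in $\OO_p(G)$. For suitable $v\in V$ and primes $q\ne p$, the $q$-part of the size of the orbit of $v$ is the $q$-part of a real class size. We look for vectors $w_1,\dots,w_m$ such that every subsum of $w_1+\dots+w_m$ is suitable and essentially determines its summands. We call such a family a \emph{frame}, and we show that its length $m$ is polynomially bounded in $k$. We then build long frames whenever the generalized Fitting subgroup of $G/\CC_G(V)$ is large. Producing many orbit sizes from vectors with few non-zero homogeneous components is an idea familiar from Keller's work on solvable linear groups \cite{Keller1}. Here the vectors must also come from real elements, and extraspecial and quasi-simple normal subgroups need separate constructions.

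The classification of finite simple groups is used through the theorems of \cite{MSW,Maroti} and through three standard facts on a non-abelian simple group $S$: the group $\mathrm{Out}(S)$ has derived length at most $3$; the order of $S$ is divisible by $3$ or by $5$; and if $S$ is classical of rank $r$, then it involves $\Alt_{\lfloor r/2\rfloor}$.

Section \ref{sec:real} contains preliminary results on real elements, and frames are introduced in Section \ref{sec:frames}. Theorems A and C are proved in Section \ref{sec:AC} and Theorem B in Section \ref{sec:B}. These proofs depend on a theorem about the action of $G$ on a chief factor, whose proof occupies the last section.

\section{Real elements and their lifts}\label{sec:real}

From now on, $k\ge2$ and $G$ is a group with at most $k$ real class sizes. We call a quantity \emph{small} if it is at most $k^c$ for some absolute constant $c$. The $q$-part of an integer $n$ is denoted by $n_q$, and $1$ counts as a power of every prime. We write $\Lay(X)$ for the product of the components of $X$; for these and for $\Fit^*(X)=\Fit(X)\Lay(X)$, see \cite[\S31]{Asch}. We often use that, for a subnormal subgroup $N$ of a group $X$ acting on a set, $|v^N|$ divides $|v^X|$.

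Several lifting arguments below let a $2$-group act on a set of odd size by a combination of conjugation and inversion. This device is taken from \cite[Lemma 2.2]{GNT}.

\begin{lemma}\label{lem:dihedral}
Let $\ell_1,\dots,\ell_r$ be distinct odd primes.
\begin{enumerate}[$(1)$]
\item If the product of dihedral groups $\Dih_{2\ell_1}\times\dots\times\Dih_{2\ell_r}$ is a section of $G$, then $r<k$.
\item Suppose that a quotient of $G$ has normal $\ell_i$-subgroups $P_i$ and perfect normal subgroups $M_i$ $(1\le i\le r)$ such that $M_i$ centralizes $P_j$ exactly when $i\ne j$. Then $r<k$.
\item There is a small integer $d$ such that $\Alt_n$ is not a section of $G$ for any $n>d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $X\le G$ be of least order subject to mapping onto the given product. The kernel lies in $\Phi(X)$, so the preimage of the cyclic normal subgroup of order $\ell_1\cdots\ell_r$ is nilpotent. Let $P_i$ be its Sylow $\ell_i$-subgroup, and let $T$ be a Sylow $2$-subgroup of $X$. The action of $T$ on the image of $P_i$ defines a homomorphism $\epsilon_i\colon T\to\{\pm1\}$, and $(\epsilon_1,\dots,\epsilon_r)$ maps $T$ onto $\{\pm1\}^r$.

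The elements of $P_i$ lying over a fixed element of order $\ell_i$ form a set of odd size, on which $t\in T$ acts by $x\mapsto(x^t)^{\epsilon_i(t)}$. Let $x_i$ be a fixed point. The $x_i$ commute and have coprime orders. Hence $y_j=x_1\cdots x_j$ is real and $\CC_G(y_j)=\bigcap_{i\le j}\CC_G(x_i)$. Some element of $T$ centralizes $x_1,\dots,x_{j-1}$ and inverts $x_j$. So $1,y_1,\dots,y_r$ have distinct class sizes.

(2) Fix a Sylow $2$-subgroup $T$ of the quotient. Since non-trivial perfect groups have even order, some $t_i\in T\cap M_i$ acts on $P_i$ with order $2$. It inverts an element $x_i\in P_i$ of order $\ell_i$. The group generated by all the $x_i$ and $t_i$ maps onto the product in (1).

(3) The sum $n$ of the first $k$ odd primes is small, and the product of the corresponding dihedral groups embeds in $\Sym_n$, hence in $\Alt_{n+2}$. Now apply (1).
\end{proof}

A \emph{normal section} of $G$ is a group $V=A/B$ with $A$ and $B$ normal in $G$. An element $v\in V$ is a coset of $B$, and $|v^G|$ divides $|y^G|$ for each $y$ in this coset. We say that $v$ is \emph{$q$-liftable} if the coset contains a real element $y$ of $G$ with $|y^G|_q=|v^G|_q$. For this it suffices that a Sylow $q$-subgroup of $\CC_G(v)$ centralizes a real element of the coset. If $A$ is a $p$-group, then we call $v$ \emph{liftable} if it is $q$-liftable for every prime $q\neq p$.

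The observation on equal squares in part (3) of the next lemma goes back to Isaacs and Navarro \cite{IN}.

\begin{lemma}\label{lem:lift}
Let $V=A/B$ be an elementary abelian normal section of $G$, where $A$ is a $p$-group. Then $v\in V$ is liftable in each of the following cases.
\begin{enumerate}[$(1)$]
\item $p$ is odd and $v$ is inverted by an element of $G$.
\item $p=2$ and $A$ is elementary abelian.
\item $p=2$, $B\le\ZZ(A)$, and $v\in[V,a]$ for some $a\in\CC_G(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be a Sylow $q$-subgroup of $\CC_G(v)$, where $q\ne p$. It has a fixed point on every $Q$-invariant set of $p$-power size. This proves (2).

In case (1), the Frattini argument gives a $2$-element $t$ which normalizes $Q$ and inverts $v$. The fixed points of $Q$ in the coset $v$ form a coset of $\CC_B(Q)$, so their number is odd. The map $y\mapsto(y^t)^{-1}$ permutes them and has $2$-power order. It therefore fixes one of them, which is real.

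In case (3), write $v=yB$ with $y=x^{-1}x^a$ and $x\in A$. As $x^2\in B$, we have $(x^a)^2=x^2$, and hence $y^x=x^{-2}x^ax=(x^a)^{-1}x=y^{-1}$. The commutators $[y,g]$ with $g\in A$ form a subgroup $[y,A]$ of $B$, which contains $y^2$. For $b\in B$, it follows that $yb$ is real in $A$ if and only if $b^2\in[y,A]$. These elements $b$ form a subgroup. Thus the elements of $yB$ which are real in $A$ form a $Q$-invariant set of $2$-power size.
\end{proof}

We shall also need the following two elementary facts.

\begin{lemma}\label{lem:minimal}
Let $M\unlhd G$ with $\OO^p(M)=M$, and let $M\le X\le G$. Let $D$ be a $p$-subgroup of $G$ which is minimal subject to being $X$-invariant and not centralized by $M$. Put $R=\CC_D(M)$. Then $D/R$ is an irreducible $\bbF_pX$-module on which $M$ acts non-trivially, $D=[D,M]\le M$, and $R\le\ZZ(D)$.
\end{lemma}

\begin{proof}
Every proper $X$-invariant subgroup of $D$, in particular $\Phi(D)$, lies in $R$. So $D/R$ is an irreducible module. If $M$ centralized it, then $M$ would induce a $p$-group on $D$, and so would centralize $D$. Hence $[D,M]\not\le R$, which gives $[D,M]=D$. Finally $[M,R,D]=[R,D,M]=1$, so $[D,R]=[D,M,R]=1$ by the three subgroups lemma.
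\end{proof}

\begin{lemma}\label{lem:vectors}
Let $L$ act on a non-zero $\bbF_p$-space $U$, with $\CC_U(L)=0$.
\begin{enumerate}[$(1)$]
\item There are $a\in L$ and $w\in[U,a]$ such that $|w^L|$ is greater than $1$ and prime to $p$.
\item If $p$ is odd and $L$ is perfect, then there are $a\in L$ and $w\ne0$ with $w^a=-w$. For any such vector, $|w^L|$ is even.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $L$ is faithful. For (1), choose $a\ne1$ centralizing a Sylow $p$-subgroup $P$ of $L$, and take a non-zero fixed vector of $P$ in $[U,a]$. For (2), let $a$ be an involution, and note that $w^L$ is closed under negation.
\end{proof}

\section{Frames}\label{sec:frames}

In this section we give a criterion for $G$ to have many real class sizes. We use Mar\'oti's theorem \cite[Corollary 1.1]{Maroti} that a primitive group of degree $n$ which does not contain $\Alt_n$ has order less than $50n^{\sqrt n}$. With $d$ as in Lemma \ref{lem:dihedral}, put
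\[\beta(n)=n\cdot\max\{d!,\,50n^{\sqrt n}\}.\]

\begin{lemma}\label{lem:subsets}
Let $S$ be a section of $G$ acting on a set $\Delta$ of size $n$, and let $2\le s\le n$. Then there is a subset $\Gamma\subseteq\Delta$ with $s\le|\Gamma|<2s$ which has at most $\beta(n)$ images under $S$.
\end{lemma}

\begin{proof}
If all orbits have size less than $s$, take a union of orbits. Otherwise, in an orbit of size at least $s$, choose a block $B$ minimal subject to $|B|\ge s$, and a maximal block $B_1$ properly contained in $B$. Then $|B_1|<s$, so some union $\Gamma$ of translates of $B_1$ inside $B$ has the required size. The stabilizer of $B$ induces a primitive group on these translates, of order at most $\beta(n)/n$, and $B$ has at most $n$ images.
\end{proof}

Let $V$ be a normal section of $G$, and let $w_1,\dots,w_m$ be commuting elements of $V$. We use additive notation for commuting elements, and put $v_J=\sum_{i\in J}w_i$ for $J\subseteq\{1,\dots,m\}$.

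\begin{defn}
The elements $w_1,\dots,w_m$ form a \emph{frame} of length $m$ if there are primes $q_1,\dots,q_m$ such that the following hold whenever $I\subseteq J\subseteq\{1,\dots,m\}$ and $|I|\ge11$.
\begin{enumerate}[(F1)]
\item $v_J$ is $q_i$-liftable for every $i$.
\item The size of the orbit of $v_J$ under $\CC_G(v_I)$ is divisible by $\prod_{i\in J\setminus I}q_i$.
\item $\CC_G(v_J)$ permutes a set $\Delta$ of commuting elements of $V$, which is a disjoint union of sets $\Delta_i$ $(i\in J)$ of size $1$ or $2$. The sum of the elements of $\Delta_i$ is $w_i$. The permutation $\tau$ of $\Delta$ whose cycles are the $\Delta_i$ normalizes the group induced on $\Delta$ by $\CC_G(v_J)$.
\end{enumerate}
\end{defn}

Note that (F3) holds if the $w_i$ with $i\in J$ are distinct and are permuted by $\CC_G(v_J)$.

\begin{prop}\label{prop:frame}
The length of a frame is small.
\end{prop}

\begin{proof}
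Computing the size of the orbit of the pair $(v_I,v_J)$ in two ways gives
\begin{equation}\label{eq:pair}
|v_J^G|\cdot|v_I^{\CC_G(v_J)}|=|v_I^G|\cdot|v_J^{\CC_G(v_I)}|.
\end{equation}

We first bound the number $n$ of indices $i$ for which $q_i$ equals a given prime $q$. Let $s=\lfloor4\log\beta(2n)\rfloor+1$, and let $J$ be a set of at least $11+2s$ such indices. Take $\Delta$ as in (F3), and apply Lemma \ref{lem:subsets} to the group $S$ induced on $\Delta$ by $\CC_G(v_J)$ to obtain $\Gamma$. As $\tau$ normalizes $S$, the set $\Gamma^\tau$ has as many images as $\Gamma$. So $\Gamma\cup\Gamma^\tau$ has at most $\beta(2n)^2$ images.

Let $I$ be the set of $i\in J$ such that $\Delta_i$ does not meet $\Gamma$. Then $s/2\le|J\setminus I|<2s$, and $v_I$ is the sum of the elements of $\Delta\setminus(\Gamma\cup\Gamma^\tau)$. Hence
\[|v_I^{\CC_G(v_J)}|\le\beta(2n)^2<2^{s/2}.\]
By (F2) and \eqref{eq:pair}, we have $|v_I^G|_q<|v_J^G|_q$. If $n\ge11+2sk$, then this step can be carried out $k$ times in succession, and (F1) yields $k+1$ real class sizes with distinct $q$-parts. So $n<11+2sk$. Since $s=O(d\log d+n^{2/3})$, it follows that $n$ is small.

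It remains to bound the number of distinct primes among the $q_i$. Suppose that $m\ge k+11$ and that $q_1,\dots,q_k$ are distinct and larger than $2(k+11)$. Let $J_0$ consist of eleven further indices, and put $J_j=J_0\cup\{1,\dots,j\}$ for $j\le k$. If $j<l$, then by (F3) the size of the orbit of $v_{J_j}$ under $\CC_G(v_{J_l})$ divides $(2k+22)!$. Thus (F2) and \eqref{eq:pair} give
\[|v_{J_j}^G|_{q_{j+1}}<|v_{J_l}^G|_{q_{j+1}}\qquad(j<l\le k).\]
Choose a real element $y_j$ in each coset $v_{J_j}$, in such a way that $|y_j^G|$ and $|v_{J_j}^G|$ have the same $q_{j+1}$-part when $j<k$. Since $|v_{J_l}^G|$ divides $|y_l^G|$, the class sizes of $y_0,\dots,y_k$ are distinct. This contradiction shows that the number of distinct primes is small.
\end{proof}

The simplest frames come from direct decompositions.

\begin{lemma}\label{lem:sum}
Let $V$ be an elementary abelian normal section of $G$ contained in $\OO_p(G)$. Suppose that $V$ is a direct sum of subspaces which are permuted by $G$ and normalized by a subgroup $N\unlhd G$. Let $W_1,\dots,W_m$ be subspaces whose sum is direct, and let $w_i\in W_i$ and $N_i\unlhd N$. Assume the following.
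\begin{enumerate}[$(1)$]
\item $N_i$ centralizes $W_j$ for $j\ne i$, and $|w_i^{N_i}|$ is not a power of $p$.
\item Every $v_J$ is liftable.
\item Either each $W_i$ is one of the summands, or there is $t\in G$, acting on $V$ as an involution, such that for each $i$ we have $w_i^t=-w_i$ and $W_i=U_i+U_i^t$ for some summand $U_i$.
\end{enumerate}
Then $m$ is small.
\end{lemma}

\begin{proof}
We check that the $w_i$ form a frame, where $q_i\ne p$ is any prime dividing $|w_i^{N_i}|$. Condition (F1) is assumed. The group $\prod_{i\in J\setminus I}N_i$ is subnormal in $\CC_G(v_I)$, and the orbit of $v_J$ under it has size $\prod_{i\in J\setminus I}|w_i^{N_i}|$. This gives (F2). For (F3), let $\Delta$ be the set of non-zero components of $v_J$ in the summands. Then $\tau$ is either trivial or induced by the linear map $-t$, and in the second case $t$ normalizes $\CC_G(v_J)$.
\end{proof}

\begin{lemma}\label{lem:layer}
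The number of components of $G$ is small.
\end{lemma}

\begin{proof}
Let $Z=\ZZ(\Lay(G))$ and $V=\Lay(G)/Z=S_1\times\dots\times S_m$, with each $S_i$ simple. By the Baer--Suzuki theorem, $S_i$ has a real element $w_i\neq1$ of odd order. We show that the $w_i$ form a frame with all $q_i=2$.

The elements of odd order in the coset $v_J$ form a coset of $\OO_{2'}(Z)$. A Sylow $2$-subgroup $T$ of the stabilizer of $\{v_J,-v_J\}$ in $G$ acts on them by $y\mapsto(y^t)^{\pm1}$, with the sign by which $t$ acts on $v_J$. A fixed point is real and is centralized by $\CC_T(v_J)$. This gives (F1). Each $|w_i^{S_i}|$ is even, as $w_i^{S_i}$ is closed under inversion, and (F2) follows on considering $\prod_{i\in J\setminus I}S_i$. Finally, $\CC_G(v_J)$ permutes the $w_i$ with $i\in J$.
\end{proof}

\section{Proofs of Theorems A and C}\label{sec:AC}

Every $q$-group $P$ has a characteristic subgroup $R$ with the following properties: $R/\ZZ(R)$ is elementary abelian; the exponent of $R$ divides $q$ if $q$ is odd, and divides $4$ if $q=2$; and non-trivial $q'$-automorphisms of $P$ act non-trivially on $R/\Phi(R)$. One takes $\Omega_1(C)$, or $\Omega_2(C)$ if $q=2$, for a critical subgroup $C$ of $P$; see \cite[5.3.11, 5.3.13]{Gor} and \cite[IV.5.12]{Hup}. For a group $X$, we fix such a subgroup $R_q(X)$ of $\OO_q(X)$. We say that $X$ is \emph{$\rho$-narrow} if it has at most $\rho$ components and $|R_q(X)|\le q^\rho$ for all primes $q$.

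Recall that $h^*$ does not increase on passing to normal subgroups or quotients, that $h^*(X)\le h^*(N)+h^*(X/N)$, and that the height of a subdirect product is the largest of the heights of its factors.

\begin{lemma}\label{lem:narrow}
Let $X$ be $\rho$-narrow. Let $X_q\le\GL_\rho(q)$ be the group induced by $X$ on $R_q(X)/\Phi(R_q(X))$, let $X_0=X/\CC_X(\Lay(X))$, and let $X_*\le\Sym_\rho$ be the group induced on the set of components.
\begin{enumerate}[$(1)$]
\item The kernel of $X\to X_0\times\prod_qX_q$ is metanilpotent.
\item $X_0$ has a normal series whose factors are a product of at most $\rho$ non-abelian simple groups, a solvable group of derived length at most $3$, and $X_*$.
\end{enumerate}
In particular, $h^*(X)\le6+\max\{h^*(X_*),\max_qh^*(X_q)\}$.
\end{lemma}

\begin{proof}
The kernel in (1) centralizes $\Lay(X)$ and induces a $q$-group on each $\OO_q(X)$. So it is nilpotent modulo the abelian group $\CC_X(\Fit^*(X))$. Part (2) follows from the bound on the derived length of outer automorphism groups of simple groups.
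\end{proof}

The next lemma is probably known, but we include a proof.

\begin{lemma}\label{lem:linear}
There is an absolute constant $c$ such that $h^*(X)\le c\log n$ if $X\le\Sym_n$, and $h^*(X)\le2+c\log n$ if $X$ is a linear group of degree $n$ over any field.
\end{lemma}

\begin{proof}
We may take the field to be algebraically closed. The kernel of a linear group on the sum of its composition factors is nilpotent, so it suffices to prove the bound $1+c\log n$ for completely reducible groups. We prove this and the bound for permutation groups together by induction on $n$, treating permutation groups first. The case $n=1$ is clear, and intransitive or reducible groups are subdirect products of groups of smaller degree. If $X$ is imprimitive with $e$ blocks, then the kernel on the blocks is a subdirect product of groups of the same kind of degree $n/e$, and the quotient lies in $\Sym_e$. The bound follows by induction.

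Let $X$ be primitive, and let $\rho=\lfloor2+2\log n\rfloor$. If $X$ is a permutation group, then by the O'Nan--Scott theorem \cite[Chapter 4]{DM} the group $\Fit^*(X)$ is elementary abelian of order $n$ or a product of at most $\log n$ non-abelian simple groups. If $X$ is linear, then its normal subgroups act homogeneously. So it has at most $\log n$ components, $\ZZ(R_q(X))$ is cyclic, and $|R_q(X):\ZZ(R_q(X))|$ is the square of an integer not exceeding $n$. In both cases $X$ is $\rho$-narrow, and $R_q(X)$ is cyclic for $q>n$. By Lemma \ref{lem:narrow}, $h^*(X)$ is bounded by an absolute constant if $n<64$. If $n\ge64$, then $\rho\le n/4$, and induction gives $h^*(X)\le8+c\log(n/4)\le c\log n$ provided that $c\ge4$.
\end{proof}

We shall study chief factors under the following assumption.

\begin{hypA}
$V$ is a chief factor of $G$ contained in $\OO_p(G)$, the group $K$ is normal in $H=G/\CC_G(V)$, and one of the following holds.
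\begin{enumerate}[(I)]
\item $p$ is odd, and $K=H$ has even order.
\item For every $a\in K$, all vectors in $[V,a]$ are liftable.
\end{enumerate}
\end{hypA}

The proof of the next theorem is postponed to Section \ref{sec:chief}.

\begin{theorem}\label{th:chief}
There is a small integer $\rho$ such that $K$ is $\rho$-narrow whenever Hypothesis A holds.
\end{theorem}

\begin{proof}[Proof of Theorem A]
By Theorem \ref{th:chief} and Lemmas \ref{lem:layer}, \ref{lem:narrow} and \ref{lem:linear}, there is an integer $e=O(\log k)$ such that $h^*(G/\CC_G(\Lay(G)))\le e$, and $h^*(K)\le e$ whenever Hypothesis A holds. Let $L=\OO^{2'}(G)$, and let $L_j$ be the smallest normal subgroup of $L$ with $h^*(L/L_j)\le j$. Then $L_j\unlhd G$, and $L_e$ centralizes $\Lay(G)$.

Let $p$ be odd and let $V$ be a chief factor in $\OO_p(G)$. If $G/\CC_G(V)$ has odd order, then $L$ centralizes $V$. Otherwise (I) holds, and $L_e$ centralizes $V$. Thus $L_e$ induces a $p$-group on $\OO_p(G)$, and $L_{e+1}$ centralizes $\OO_p(G)$.

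Next let $R$ be an abelian normal $2$-subgroup of $G$. By Lemma \ref{lem:lift}(2), the chief factors in $\Omega_1(R)$ satisfy (II) with $K=H$, so $L_e$ centralizes them. Hence $L_e$ induces a $2$-group on $R$, and $L_{e+1}$ centralizes $R$.

Suppose that $M=\OO^2(L_{2e+1})$ does not centralize $\OO_2(G)$. Choose $D\le\OO_2(G)$ and $R$ as in Lemma \ref{lem:minimal}, with $X=G$. By Lemma \ref{lem:lift}(3), the chief factor $V=D/R$ satisfies (II), where $K$ is the image of $\CC_G(R)$. As $R$ is abelian, $L_{e+1}\le\CC_G(R)$. Since $h^*(K)\le e$, it follows that $L_{2e+1}$ centralizes $V$. This contradicts Lemma \ref{lem:minimal}.

We conclude that $L_{2e+2}$, which lies in $M$, centralizes $\Fit^*(G)$. It is therefore abelian, and $h^*(L)\le2e+3$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Suppose that $G$ has at most $k$ class sizes, and delete the word ``real'' from the definition of a $q$-liftable element. Lemma \ref{lem:dihedral} still applies, and Proposition \ref{prop:frame} remains true with the same proof. Hence so does Theorem \ref{th:chief}, whose proof uses the assumption on class sizes only through that proposition. Now every element of a normal section in $\OO_p(G)$ is liftable, because a $q$-group has a fixed point on a set of $p$-power size. So every abelian chief factor in $\Fit(G)$ satisfies (II) with $K=H$. As above, the smallest normal subgroup of $G$ with quotient of height at most $e+1$ centralizes $\Fit^*(G)$. Thus $h^*(G)\le e+2$.
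\end{proof}

\section{Proof of Theorem B}\label{sec:B}

Let $T_1,\dots,T_r$ be the minimal normal subgroups of $G/\Sol(G)$, and let $n_i$ be the number of simple factors of $T_i$. Let $M_i$ be a normal subgroup of $G$ which is minimal subject to having image $T_i$. Then $M_i$ is perfect, and the normal subgroups of $G$ properly contained in $M_i$ are solvable. For a set $I$ of indices, put $M_I=\prod_{i\in I}M_i$.

If $C\unlhd G$ contains no $M_i$ with $i\in I$, then $M_IC/C$ maps onto $\prod_{i\in I}T_i$. Indeed, otherwise the image of $C$ in $G/\Sol(G)$ would contain one of these $T_i$. Then $[M_i,C]\le M_i\cap C$ would cover $T_i$, and so $M_i\le C$.

\begin{lemma}\label{lem:visible}
There is a small integer $b$ with the following property. Assume Hypothesis A, and let $I$ be the set of indices $i$ for which the image of $M_i$ in $H$ is a non-trivial subgroup of $K$. Then $\sum_{i\in I}n_i\le b$.
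\end{lemma}

\begin{proof}
Take $\rho$ as in Theorem \ref{th:chief}, and write $R_q=R_q(K)$. By Lemma \ref{lem:narrow}(1), each $M_i$ with $i\in I$ acts non-trivially on $\Lay(K)$ or on some $R_q/\Phi(R_q)$. By Lemma \ref{lem:narrow}(2), those acting non-trivially on $\Lay(K)$ contribute at most $\rho+\log(\rho!)$ to the sum.

Fix $q$, and suppose that the $M_i$ acting non-trivially on $R_q$ contribute $n$. Then $\GL_\rho(q)$ has a section which is a direct product of $n$ non-abelian simple groups. It therefore has an elementary abelian $\ell$-section of rank at least $n/2$ for some $\ell\in\{2,3,5\}\setminus\{q\}$. An $\ell$-subgroup of $\GL_\rho(q)$ is monomial over the algebraic closure, so it is generated by $2\rho$ elements. Hence $n\le4\rho$.

Finally, let $\pi$ be a minimal set of odd primes such that each $M_i$ $(i\in I)$ which acts non-trivially on some $R_q$ with $q$ odd does so for some $q\in\pi$. By minimality, Lemma \ref{lem:dihedral}(2) applies and gives $|\pi|<k$. Allowing also for $q=2$, we see that the sum is at most $\rho+\log(\rho!)+4\rho k$.
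\end{proof}

\begin{lemma}\label{lem:independent}
There is a small integer $a$ with the following property. Let $I$ be a non-empty set of indices. For each $i\in I$, let $U_i\le\Fit(G)$ be a subgroup of prime power order which is not centralized by $M_i$, but is centralized by all but at most $\delta$ of the $M_j$ with $j\in I$. Then $|I|<2a\delta$.
\end{lemma}

\begin{proof}
Draw an arrow from $i$ to $j\ne i$ if $M_j$ does not centralize $U_i$. Every vertex has out-degree less than $\delta$, so the underlying graph can be coloured with $2\delta-1$ colours. It therefore suffices to show that $|I|$ is small when there are no arrows.

In that case, choose a normal subgroup $D_i$ of $G$ inside the normal closure of $U_i$, minimal subject to $[D_i,M_i]\ne1$. It is a $p_i$-group for some prime $p_i$, and it is centralized by $M_j$ for $i\ne j\in I$. By Lemma \ref{lem:dihedral}(2) there are at most $k$ distinct primes among the $p_i$, so we may assume that all are equal to $p$.

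Let $R_i=\CC_{D_i}(M_i)$, $A=\prod D_i$ and $B=\prod R_i$. By Lemma \ref{lem:minimal} we have $D_i\le M_i$, so the $D_i$ commute and $B\le\ZZ(A)$. Since $R_i\prod_{j\ne i}D_j$ is centralized by $M_i$, it meets $D_i$ in $R_i$. Thus $V=A/B$ is the direct sum of the $G$-modules $W_i=D_iB/B\cong D_i/R_i$.

By Lemma \ref{lem:vectors}, we can choose $g_i\in M_i$ and $w_i\in W_i$ such that $|w_i^{M_i}|$ is not a power of $p$, with $w_i^{g_i}=-w_i$ if $p$ is odd and $w_i\in[W_i,g_i]$ if $p=2$. The element $\prod g_i$ centralizes $B$ and acts on $W_i$ as $g_i$ does. By Lemma \ref{lem:lift}, every $v_J$ is liftable. Now apply Lemma \ref{lem:sum} with $N=G$ and $N_i=M_i$.
\end{proof}

The following lemma is due to Isaacs \cite{Isaacs}, in a slightly different form.

\begin{lemma}\label{lem:isaacs}
Let $v$ be a non-central element of $G$ lying in an abelian normal subgroup. Suppose that $N\unlhd G$ centralizes $[v,N]$. Then $|y^G|<|v^G|$ for all $y\in[v,N]$.
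\end{lemma}

\begin{proof}
We may assume that $y\neq1$. The map $g\mapsto[v,g]$ is a homomorphism from $N$ onto $[v,N]$. So $X=\CC_G(v)N$ satisfies $|X:\CC_G(v)|=|[v,N]|$. Since $X$ normalizes $[v,N]$, we have $|y^X|<|[v,N]|$, and hence $|\CC_X(y)|>|\CC_G(v)|$.
\end{proof}

Define $f_1=1$ and $f_{j+1}=2a(f_j+b)$. Note that $f_{k+1}\le(2a(b+1))^k$.

\begin{lemma}\label{lem:abelian}
An elementary abelian normal $p$-subgroup $A$ of $G$ is centralized by all but fewer than $f_{k+1}$ of the $M_i$.
\end{lemma}

\begin{proof}
We prove the following by induction on $j$; the lemma is the case $j=k+1$.
\begin{quote}
If $|I|\ge f_j$, and $U\le A$ is normalized by $M_I$ and centralized by no $M_i$ with $i\in I$, then $U$ contains real elements of $G$ with $j$ different class sizes.
\end{quote}
This is clear for $j=1$. Let $|I|\ge f_{j+1}$. For each $i\in I$, choose a minimal $M_I$-invariant subgroup $D_i\le U$ not centralized by $M_i$. By Lemma \ref{lem:independent}, there is $i\in I$ such that more than $f_j+b$ of the $M_l$ with $l\in I$ act non-trivially on $D=D_i$. Let $R=\CC_D(M_i)$.

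By Lemma \ref{lem:minimal}, $D/R$ is an irreducible $M_I$-module, so it is isomorphic to a section of a chief factor of $G$ in $A$. This chief factor satisfies Hypothesis A with $K=H$: use Lemma \ref{lem:lift}(2) if $p=2$, and the non-trivial action of the perfect group $M_i$ if $p$ is odd. By Lemma \ref{lem:visible}, there is $J\subseteq I$ with $|J|\ge f_j$ such that each $M_l$ with $l\in J$ centralizes $D/R$ but not $D$.

Choose a real element $v\in D\setminus R$. This is trivial if $p=2$. If $p$ is odd, take $v\ne1$ inverted by an element of $M_i$. Let $N=M_i\cap M_J$ and $U'=[v,N]$. As $N$ centralizes both $D/R$ and $R$, Lemma \ref{lem:isaacs} shows that all elements of $U'$ have smaller classes than $v$. Moreover $M_J$ normalizes $U'$, since it fixes the coset $vR$.

Let $l\in J$. We have $[D,M_l,M_i]=1$ and $[M_i,M_l]\le N$. So the three subgroups lemma gives
\[[D,M_l]=[D,M_i,M_l]\le[D,N].\]
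Being perfect, $M_l$ does not centralize $[D,M_l]$, and hence does not centralize $[D,N]$. The $M_I$-conjugates of $v$ generate $D$, so those of $U'$ generate $[D,N]$. As $M_l$ is normal, it does not centralize $U'$. By induction, $U'$ contains real elements with $j$ different class sizes, and $v$ provides one more.
\end{proof}

\begin{proof}[Proof of Theorem B]
The assertions on degrees and ranks follow from Lemma \ref{lem:dihedral}(3). We now bound $n=\sum_in_i$.

If $M_i$ centralizes $\Fit(G)$, then it does not centralize $\Lay(G)$. So it contains a component of $G$, and by minimality it is a product of components. By Lemma \ref{lem:layer}, the total contribution of such indices to $n$ is small.

Let $I$ be the set of the remaining indices, and let $i\in I$. Choose a normal $p$-subgroup $D_i$ of $G$, for some prime $p$, minimal subject to $[D_i,M_i]\ne1$. Let $R_i=\CC_{D_i}(M_i)$. By Lemmas \ref{lem:lift} and \ref{lem:minimal}, $V=D_i/R_i$ satisfies Hypothesis A, where $K=H$ if $p$ is odd and $K$ is the image of $\CC_G(R_i)$ if $p=2$. In particular $n_i\le b$ by Lemma \ref{lem:visible}.

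If $M_l$ does not centralize $D_i$, then either it acts non-trivially on $\Omega_1(R_i)$, or it centralizes $R_i$ and acts non-trivially on $V$. By Lemmas \ref{lem:visible} and \ref{lem:abelian}, this happens for at most $f_{k+1}+b$ indices $l$. Lemma \ref{lem:independent} now gives $|I|<2a(f_{k+1}+b)$. Therefore $n\le k^{ck}$ for an absolute constant $c$. By Lemma \ref{lem:narrow}(2), applied to $G/\Sol(G)$, the group $G$ has at most $n+\log(n!)$ non-abelian composition factors. Enlarging $c$ completes the proof.
\end{proof}

\section{The action on a chief factor}\label{sec:chief}

It remains to prove Theorem \ref{th:chief}. We start with a lemma on involutions. Malle, Saxl and Weigel \cite{MSW} proved that every non-abelian simple group other than $\PSU_3(3)$ is generated by three involutions, and $\PSU_3(3)$ is generated by four \cite{Wagner}.

\begin{lemma}\label{lem:involution}
Let $H$ be a group of even order, and let $B_1,\dots,B_m$ be core-free subgroups of $H$. Then some involution of $H$ lies outside at least $m/10$ of the $B_i$.
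\end{lemma}

\begin{proof}
Let $L\unlhd H$ be minimal subject to having even order, and let $O=\OO_{2'}(L)$. Then $L=\OO^{2'}(L)$, and $L/O$ is a minimal normal subgroup of $H/O$.

We choose a random element $s\in L/O$ with $s^2=1$. If $L/O$ is abelian, we choose it uniformly. Otherwise we choose its coordinates in the simple factors independently, each uniformly from a list consisting of the identity and four generating involutions (repetitions being allowed). No coset of a proper subgroup of a simple factor contains the whole list. So in both cases $s$ lies outside any given proper subgroup of $L/O$ with probability at least $1/5$. If $s=1$, let $t=1$. Otherwise choose $t$ uniformly from the set $\Gamma$ of involutions in the coset $s$, which is invariant under $O$.

Let $B=B_i$ and $B_0=L\cap\bigcap_{g\in O}B^g$. If $B_0O=L$, then $B_0$ is normal of odd index in $L$, so $L=B_0\le B$, which is not the case. So with probability at least $1/5$ we have $s\notin B_0O/O$, and then there is some $t_0\in\Gamma\setminus B$. For each $u\in\Gamma\cap B$, the product $ut_0$ has odd order, so $u^{u'}=t_0$ for some involution $u'\in\langle u,t_0\rangle$. Then $u'\in\Gamma\setminus B$, and $u'$ determines $u$. Hence at least half of $\Gamma$ lies outside $B$. Thus $t\notin B_i$ with probability at least $1/10$, and the lemma follows by averaging.
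\end{proof}

For the rest of the section we assume Hypothesis A and write $V$ additively. Since $V$ is faithful and irreducible for $H$, we have $\OO_p(H)=1$, and non-trivial normal subgroups of $H$ fix no non-zero vector. For $a\in K$ and a space $U$ on which $a$ acts, put
\[U(a)=\{u\in U: u^a=-u\}\ \text{ in case (I)},\qquad U(a)=[U,a]\ \text{ in case (II)}.\]
All vectors in $V(a)$ are liftable, by Lemma \ref{lem:lift}(1) or by assumption.

\begin{lemma}\label{lem:rank}
If $\Omega\le K$ is an elementary abelian normal $q$-subgroup of $H$, then its rank $r$ is small.
\end{lemma}

\begin{proof}
The kernels of $\Omega$ on its homogeneous components in $V$ are hyperplanes with trivial intersection. So there are homogeneous components $U_1,\dots,U_r$ and a basis $x_1,\dots,x_r$ of $\Omega$ such that $x_i$ acts fixed-point-freely on $U_i$ and trivially on $U_j$ for $j\ne i$. If (II) holds or $q=2$, then $U_i\subseteq V(x_1\cdots x_r)$ for all $i$. In this case Lemma \ref{lem:sum} applies with $W_i=U_i$, $N_i=\langle x_i\rangle$ and any non-zero $w_i\in U_i$. (Here and below we pass freely between subgroups of $H$ and their preimages in $G$.)

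Now assume (I), with $q$ odd. The subgroups $\CC_H(U_i)$ are core-free. By Lemma \ref{lem:involution}, there is an involution $t$ which fails to centralize at least $r/10$ of the $U_i$. For these $i$, put $W_i=U_i+U_i^t$. Each $\CC_\Omega(W_i)$ has index at most $q^2$ in $\Omega$, and their intersection has index at least $q^{r/10}$. Choose a minimal subfamily with the same intersection, say $W_1,\dots,W_m$. Then $m\ge r/20$, and the sum of these $W_i$ is direct.

The group $N_i=\bigcap_{j\ne i}\CC_\Omega(W_j)$ is $t$-invariant and acts non-trivially on $W_i$. It therefore fixes no non-zero vector of $W_i$. Choose $u_i\in U_i$ with $u_i^t\ne u_i$, and let $w_i=u_i-u_i^t$. Every $v_J$ is inverted by $t$, so $m$ is small by Lemma \ref{lem:sum}.
\end{proof}

\begin{lemma}\label{lem:extraspecial}
Let $R=R_q(K)$, let $U$ be a homogeneous component of $V$ as an $R$-module, and let $E=R/\CC_R(U)$. Then $\log_q|E|$ is small.
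\end{lemma}

\begin{proof}
The centre of $E$ is cyclic of order at most $q^2$, so we may assume that $E$ is non-abelian. Then $E'=\langle z\rangle$ has order $q$, contains all $q$-th powers, and acts fixed-point-freely on $U$. Write $|E:\ZZ(E)|=q^{2n}$. We must show that $n$ is small. All choices of $U$ are conjugate under $H$.

If (II) holds or $q=2$, we say that we are in \emph{Case} 1. Then $U\subseteq V(a)$ for any $a\in R$ mapping to $z$, so all vectors in $U$ are liftable. Otherwise (I) holds and $q$ is odd. We then fix an involution $t\in H$ and choose $U$ so that $t$ does not centralize it. We are in \emph{Case} 2 if $U^t=U$, and in \emph{Case} 3 if $U^t\ne U$.

\medskip\noindent\textbf{Step 1.} \emph{An abelian subgroup and its weights.}
There are $x_1,\dots,x_m\in R$, with $m\ge n/2-1$, whose images in $E$ generate together with $z$ an elementary abelian group of order $q^{m+1}$. In Case 1 this holds because $E$ has $q$-rank at least $n$. In Cases 2 and 3 we claim that we can take $m\ge2n/3$ and $x_i^t=x_i^{\pm1}$. Suppose that $x_1,\dots,x_j$ have been chosen, with $3j<2n$. The preimage $C$ in $R$ of the centralizer of their images has index at most $q^j$. So $C\cap C^t$ has index at most $q^{2j}$, and it is generated by elements which $t$ centralizes or inverts. Its image in $E/\langle z\rangle$ has order greater than $q^j$, so one of these generators serves as $x_{j+1}$.

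We also write $x_i$ for the image of $x_i$ in $E$. Let $A$ be a maximal elementary abelian subgroup of $E$ containing $z$ and the $x_i$. Every element of order $q$ in $\CC_E(A)$ lies in $A$. In Case 2 we may take $A$ to be $t$-invariant. Indeed, a maximal $t$-invariant abelian subgroup containing $z$ is self-centralizing, since otherwise $t$ would have an eigenvector in its centralizer modulo the subgroup itself.

Let $\Lambda$ be the affine space of linear forms $\lambda\colon A\to\bbF_q$ with $\lambda(z)=1$, and put $U_\lambda=\CC_U(\ker\lambda)$. Then $U=\bigoplus_{\lambda\in\Lambda}U_\lambda$. The group $E$ permutes the $U_\lambda$, acting on $\Lambda$ transitively by translations, with kernel $\CC_E(A)$. The \emph{support} of a vector is the set of $\lambda$ at which it has a non-zero component. Choose $\lambda_1,\dots,\lambda_m\in\Lambda$ with $\lambda_i(x_i)=1$ and $\lambda_i(x_j)=0$ for $j\ne i$.

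In Case 2 we can arrange that $t$ centralizes none of the $U_{\lambda_i}$. Suppose that $t$ centralizes some $U_\lambda$. Then $[A,t]\le\ker\lambda$. Also $[A,t]\ne1$, for otherwise $t$ would centralize $E$ by coprime action, and hence would centralize $U$. Fix $1\ne a\in[A,t]$. Then $a\notin\langle z\rangle$, and $t$ centralizes no $U_\mu$ with $\mu(a)\ne0$. After discarding at most one $x_j$, the elements $z,a,x_1,\dots,x_m$ are independent, and we may require that $\lambda_i(a)=1$ for all $i$. We still have $m\ge n/2-1$.

\medskip\noindent\textbf{Step 2.} \emph{The frame.}
In Cases 1 and 3, let $u_i$ be a non-zero vector of $U_{\lambda_i}$. In Case 2, let $u_i=e_i-e_i^t$, where $e_i\in U_{\lambda_i}$ is not fixed by $t$. The support $\Lambda_i$ of $u_i$ contains $\lambda_i$ and has size at most $\min\{2,q-1\}$. Each of its members is non-zero on $x_i$ and zero on $x_j$ for $j\ne i$. Thus $u_i\in[U,x_i]$, and $x_j$ fixes $u_i$ for $j\ne i$. Put $w_i=u_i$ in Cases 1 and 2, and $w_i=u_i-u_i^t$ in Case 3. We show that the $w_i$ form a frame with all $q_i=q$. By Proposition \ref{prop:frame}, this will prove the lemma.

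Condition (F1) holds, since in Cases 2 and 3 every $v_J$ is inverted by $t$. In all cases $x_j$ fixes $w_i$ for $j\ne i$; in Case 3 this uses $x_j^t=x_j^{\pm1}$. Hence the elements $\prod_{j\in J\setminus I}x_j^{r_j}$ with $0\le r_j<q$ lie in $\CC_R(v_I)$, and they take $v_J$ to distinct vectors. As $\CC_R(v_I)$ is a normal $q$-subgroup of $\CC_H(v_I)$, condition (F2) follows.

Fix $J$ with $|J|\ge11$, and let $u=\sum_{i\in J}u_i$. Let $\widehat H=H\langle-1\rangle\le\GL(V)$. The group $S=\CC_{\widehat H}(u)$ normalizes $U$, so it acts on $E$.

\medskip\noindent\textbf{Step 3.} \emph{We have $x_i^g\in A$ for all $i\in J$ and $g\in S$.}
Let $x=x_i^g$ and $y=u_i^g$. Then $y$ is the component of $u$ in the second summand of $U=\CC_U(x)\oplus[U,x]$, and
\begin{equation}\label{eq:large}
|\CC_E(y)|=|\CC_E(u_i)|\ge|A|/q^2.
\end{equation}
Suppose that $x\notin A$. Then $x$ acts on $\Lambda$ as the translation by some $\theta\ne0$. We call its orbits \emph{lines}. The support of $y$ is contained in the union of the lines which meet the support of $u$, so it has at most $2q|J|$ elements.

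If a line meets both $\Lambda_j$ and $\Lambda_l$, with $j\ne l$, then $x_j$ and $x_l$ are the only ones among $x_1,\dots,x_m$ on which $\theta$ is non-zero. So there is at most one such pair $\{j,l\}$. For each other index $j\in J$, the support of $u$ meets the line through $\lambda_j$ in a non-empty subset of $\Lambda_j$, which is not the whole line. The part of $u$ supported on this line is therefore not fixed by $x$. Hence the support of $y$ contains a point $\mu_j\in\lambda_j+\bbF_q\theta$. The $\lambda_j$ are linearly independent, so the $\mu_j$ span a space of dimension at least $|J|-3$. It follows that $|\CC_A(y)|\le|A|/q^{|J|-3}$.

Now $\CC_E(y)$ meets $\langle z\rangle$ trivially, so its non-identity elements have order $q$, and $\CC_E(y)\cap\CC_E(A)=\CC_A(y)$. Thus $\CC_E(y)/\CC_A(y)$ acts semiregularly on the support of $y$, and
\[|\CC_E(y)|\le2q|J|\cdot|A|/q^{|J|-3}.\]
With \eqref{eq:large}, this gives $q^{|J|-6}\le2|J|$, which is false for $|J|\ge11$.

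\medskip\noindent\textbf{Step 4.} \emph{Condition} (F3).
By Step 3, $z$ and the $S$-conjugates of the $x_i$ with $i\in J$ generate an $S$-invariant subgroup $A_J$ of $A$. So $S$ permutes the set $\Delta'$ of non-zero components of $u$ in the homogeneous components of $U$ as an $A_J$-module. These homogeneous components are obtained by grouping the $U_\lambda$ according to the restriction of $\lambda$ to $A_J$. Since $A_J$ contains the $x_i$, each $u_i$ is itself a member of $\Delta'$, except that in Case 2 it may be the sum of the two members $e_i$ and $-e_i^t$.

In Case 1, take $\Delta=\Delta'$. In Case 2, take $\Delta=\Delta'$ again; then $\tau$ is induced by $-t\in S$. In Case 3, take $\Delta=\{u_i,-u_i^t:i\in J\}$. Here $\CC_{\widehat H}(v_J)$ permutes $u$ and $-u^t$, so it equals $S_0\langle-t\rangle$, where $S_0$ fixes both vectors. The group $S_0\le S$ permutes the $u_i$. It is normalized by $-t$, so it also permutes the $-u_i^t$. Again $\tau$ is induced by $-t$. In Cases 2 and 3, $t$ normalizes $\CC_H(v_J)$, so (F3) holds in all cases.
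\end{proof}

\begin{lemma}\label{lem:components}
The number of components of $K$ is small.
\end{lemma}

\begin{proof}
Let $N=\Lay(K)\unlhd H$. Choose a minimal family $W_1,\dots,W_m$ of homogeneous components of $V$ as an $N$-module such that each component of $K$ acts non-trivially on some $W_i$. For each $i$, some component $N_i$ acts non-trivially on $W_i$ and trivially on the other $W_j$. By Lemma \ref{lem:vectors}, there are $a_i\in N_i$ and $w_i\in W_i(a_i)$ such that $|w_i^{N_i}|$ is not a power of $p$. Every $v_J$ lies in $V(a_1\cdots a_m)$, so $m$ is small by Lemma \ref{lem:sum}.

It therefore suffices to bound the number $n$ of components $L_1,\dots,L_n$ acting non-trivially on a given irreducible $N$-submodule $U$. Over the finite field $F=\End_N(U)$ we have
\[U=X_1\otimes_F\dots\otimes_FX_n,\]
where $X_s$ is an absolutely irreducible $FL_s$-module of dimension at least $2$. Some prime $q\in\{2,3,5\}\setminus\{p\}$ divides $|L_s/\ZZ(L_s)|$ for at least $n/2$ indices $s$. Let $m\ge1$ be any integer with $2m^2+4m+1\le n/2$. We shall construct a frame of length $m$, and Proposition \ref{prop:frame} will then show that $n$ is small.

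Among the indices just mentioned, choose one index $s_0$, pairs $P_1,\dots,P_m$, and sets $Q_1,\dots,Q_{2m+2}$ of size $m$, all disjoint. For a set $P$ of indices, write $X_P=\bigotimes_{s\in P}X_s$ and $L_P=\prod_{s\in P}L_s$. We make the following choices.

\begin{enumerate}[(a)]
\item By Lemma \ref{lem:vectors}, there are $a\in L_{s_0}$ and $0\ne e\in X_{s_0}(a)$.
\item Two non-central $q$-elements, one from each factor of $L_{P_j}$, induce a non-cyclic abelian $q$-group on $X_{P_j}$. Such a group does not act fixed-point-freely. So there is $0\ne\alpha_j\in X_{P_j}$ whose stabilizer $C_j$ in $L_{P_j}$ does not induce a $p$-group on $X_{P_j}$. There is then $\beta_j\in X_{P_j}$ such that $|\beta_j^{C_j}|$ is not a power of $p$. For otherwise each composition factor of this $\bbF_pC_j$-module would have a non-zero fixed vector, by counting modulo $p$, and $C_j$ would induce a $p$-group. Let $q_j\ne p$ be a prime dividing $|\beta_j^{C_j}|$.
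\item In each $X_{Q_l}$, choose linearly independent pure tensors $\epsilon_{l1},\dots,\epsilon_{lm}$. Choose also a non-zero pure tensor $f$ on the indices not yet used, if there are any.
\end{enumerate}
Define
\[w_i=e\otimes(\alpha_1\otimes\dots\otimes\alpha_{i-1}\otimes\beta_i\otimes\alpha_{i+1}\otimes\dots\otimes\alpha_m)\otimes\epsilon_{1i}\otimes\dots\otimes\epsilon_{2m+2,i}\otimes f.\]
Every $v_J$ lies in $U(a)$, which gives (F1). If $j\notin I$, then $v_I$ is a non-zero vector with $\alpha_j$ as a tensor factor. So $C_j=L_{P_j}\cap\CC_N(v_I)$ is normal in $\CC_N(v_I)$. As the $\epsilon_{1i}$ are independent, the orbit of $v_J$ under $\prod_{j\in J\setminus I}C_j$ has size $\prod_{j\in J\setminus I}|\beta_j^{C_j}|$. This gives (F2).

For (F3), let $g\in\CC_H(v_J)$. Then $g$ normalizes $U$, acts $F$-semilinearly on it, and permutes $L_1,\dots,L_n$. A non-zero vector of $U$ has a tensor factor in $X_s$ if and only if it generates an irreducible $FL_s$-module. Each $w_i$ has this property for all $s$ outside $P=P_1\cup\dots\cup P_m$. Hence each $w_i^g$ has it for all $s$ outside $P^g$. Since $|P^g|=2m$, two of the $Q_l$, say $Q_1$ and $Q_2$, are disjoint from $P^g$. Write $U=X_{Q_1}\otimes X_{Q_2}\otimes Y$. With respect to these three factors,
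\[\sum_{i\in J}w_i=\sum_{i\in J}w_i^g\]
is an equality of two sums of $|J|$ pure tensors. Write $w_i=x_i\otimes x_i'\otimes y_i$. Each of the families $(x_i)$, $(x_i')$ and $(y_i)$ is linearly independent, the last because $Y$ involves $Q_3$.

The two sums now have the same terms. This is the easiest case of Kruskal's uniqueness theorem \cite{Kruskal}, and we recall the argument. Contracting with linear forms on $X_{Q_1}$ shows that the span of the $x_i'\otimes y_i$ lies in the span of the corresponding factors of the $w_i^g$. By dimension the two spans are equal. The only pure tensors in this space are the multiples of the $x_i'\otimes y_i$. So the two bases agree up to order and scalars, and comparing coefficients shows that the terms agree. Thus $g$ permutes the $w_i$ with $i\in J$, and (F3) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:chief}]
The components are dealt with by Lemma \ref{lem:components}. Let $R=R_q(K)\ne1$. By Lemma \ref{lem:rank}, the rank $r$ of $\Omega=\Omega_1(\ZZ(R))$ is small. There are at most $r$ homogeneous components of $V$, as an $R$-module, on whose sum $\Omega$ acts faithfully. Every non-trivial normal subgroup of $R$ meets $\Omega$ non-trivially, so $R$ is also faithful on this sum. Thus $R$ embeds in a direct product of at most $r$ groups $R/\CC_R(U)$, and $\log_q|R|$ is small by Lemma \ref{lem:extraspecial}. None of the bounds depends on $V$, $K$ or $q$.
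\end{proof}

\end{document}
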